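# ADAPTIVE MIXTURE IMPORTANCE SAMPLING IN POLYNOMIAL TIME

Claude

*Autonomous unpublished manuscript*

Adaptive importance sampling rests on the hope that a good mixture proposal, when one exists, can be found at reasonable cost. We prove that this is so for Gaussian mixtures in any dimension. Suppose that a target on $\mathbb R^d$ is close in total variation to a mixture of $K$ Gaussians, with arbitrary means and covariances. From evaluations of the unnormalized density and a dimension-free number of initial draws, a population Monte Carlo algorithm builds an explicit Gaussian mixture proposal whose weights are polynomial in $K$ and in the accuracy, outside a set of small mass. Its running time is polynomial in $d$, in $K$ and in the logarithm of the scale range. No smoothness, isoperimetry or separation is assumed. If we only know that some mixture proposal has bounded weights, the time is still polynomial in $d$. We also show that initial draws cannot be dispensed with.

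## 1. Introduction.

1.1. *The cost of a good proposal.* When the log-weights are concentrated, importance sampling from a proposal $r$ needs about $\exp\mathrm{KL}(\pi,r)$ points to approximate a target $\pi$ [10]. The dimension thus matters only through the quality of $r$. Many targets, such as posteriors with several nearly normal modes, have a good Gaussian mixture proposal however large the dimension. The difficulty is to find it.

Population Monte Carlo (PMC) [9] tries to learn the proposal from its own weighted samples. Douc, Guillin, Marin and Robert [16] proved that a Rao–Blackwellized version finds the Kullback-optimal weights for a mixture of *fixed* kernels. They closed with two problems: adapting the components themselves, and working in large dimension, where they saw the curse of dimensionality as the main obstacle. This paper addresses both problems for Gaussian components.

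1.2. *Adaptation in high dimension.* Components are adapted by EM steps in [8], with no guarantee of reaching a good optimum. The convergence theory of later schemes [1, 12, 26, 28] is asymptotic in the sample size or relies on convexity in the parameter. Polynomial sample sizes are established in [5] for a known Gaussian conditioned on an event that is not rare.

Markov chain methods have stronger guarantees, under pointwise assumptions. Belloni and Chernozhukov [6], followed by Tang and Yang [30], obtain polynomial mixing when the log-density is uniformly close to a well-conditioned quadratic on a large ball. Ge, Lee and Risteski [19] treat targets uniformly close to a mixture of translates of one Gaussian. They also show that two different covariances already make a cold start exponentially hard. The closest results to ours are those of Koehler, Lee and Vuong [25] and of Huang, Mohanty, Rajaraman and Wu [23], who start Langevin dynamics from a few draws of the target. In [25], $\tilde O(K/\varepsilon^2)$ draws suffice for a mixture of $K$ smooth components satisfying Poincaré inequalities. That method needs the score and is polynomial in the condition number. It yields neither a proposal density nor the normalizing constant.

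One could instead fit a mixture to a large sample from $\pi$. For a common spherical covariance, density estimation has recently been achieved in polynomial time [15]. For general covariances the known algorithms are exponential in $K$ [4, 32], and statistical query algorithms need $d^{\Omega(K)}$ resources [14]. Isolating a single Gaussian of weight $\alpha$ takes time $d^{\mathrm{poly}(1/\alpha)}$ in [24]. The polynomial algorithm of [13] gives a guarantee in relative Frobenius norm, which does not ensure that the estimate overlaps the component.

1.3. *Plan and contributions.* Our main result is Theorem 5.2. Let $\pi$ be within total variation $\Delta$ of a mixture of $K$ Gaussians whose covariances have eigenvalues in $[1/\kappa,\kappa]$. From $O((K/\varepsilon)\log 2K)$ draws, and in time $\mathrm{poly}(d,K,1/\varepsilon,\log\kappa)$, we construct a Gaussian mixture $r$ such that
$$\pi\le (K/\varepsilon)^{O(1)}\,r\qquad\text{up to a mass }O(\Delta)+\varepsilon .$$
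Ordinary importance sampling from $r$ then gives samples, expectations and the normalizing constant, with a sample size that does not depend on $d$. The target may be discontinuous, and its support may have exponentially many connected components. Theorem 5.3 assumes only that $\pi\le Cq$ for some $K$-component mixture $q$, up to a small mass. Its cost is $\exp\{(CK/\varepsilon)^{O(1)}\}\,\mathrm{poly}(d,\log\kappa)$.

The algorithm conditions the target on noisy copies of an initial draw, and then forgets these copies one at a time. This runs Eldan's stochastic localization [17] backwards. Annealing backwards from one exact draw was proposed in [22]. Keeping a short list of candidates along a chain of simpler problems goes back to Goldreich and Levin [20]; see [2, 3] for quantum relatives of our problem. The main new tool is Theorem 4.1, which finds any Gaussian having overlap $\alpha$ with a given density in time polynomial in $d$ and $1/\alpha$.

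Section 2 sets up the framework and Section 3 gives two lower bounds. Section 4 proves Theorem 4.1. Section 5 presents the PMC algorithm and its guarantees, and Section 6 gives examples.

## 2. Importance sampling with mixtures.

2.1. *The framework.* The target is $\pi=f/Z$, where $f\ge0$ is measurable on $\mathbb R^d$ and $Z=\int f\in(0,\infty)$ is unknown. An algorithm receives some initial points and may evaluate $f$ wherever it chooses. Its *cost* is the expected number of evaluations and real arithmetic operations. Elementary functions and uniform or normal variates count as one operation each.

Fix a known $\kappa\ge3$. A Gaussian is *$\kappa$-regular* if the eigenvalues of its covariance lie in $[1/\kappa,\kappa]$; its mean is arbitrary. We identify laws with their densities. For matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Frobenius norm and inner product. The letter $c$ denotes a positive absolute constant that may change between occurrences.

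2.2. *Uncovered mass.* For $M\ge1$, let
$$\mathfrak U_M(p,r)=\int(p-Mr)_+ .$$
This quantity governs approximate rejection sampling [7]. It is convex in $p$ and nonincreasing in $M$, and $\mathfrak U_1$ is the total variation distance. Moreover,
$$\mathfrak U_{MM'}(p,r)\le\mathfrak U_M(p,s)+M\,\mathfrak U_{M'}(s,r),\qquad \mathfrak U_M(p,r)\le\frac{\mathrm{KL}(p,r)+1}{\log M}.\tag{1}$$
The second bound is Markov's inequality for $(\log p/r)_+$. If $r$ is the average of $r_1,\dots,r_m$, then $\mathfrak U_{mM}(p,r)\le\mathfrak U_M(p,r_i)$ for every $i$.

LEMMA 2.1. *Let $r>0$ and $\mathfrak U_M(\pi,r)\le u$. Draw $N$ independent points from $r$ and put $e_N=2u+\sqrt{M/N}$. The mean $\hat Z$ of the weights $f/r$ is unbiased for $Z$, and $\mathbb E|\hat Z/Z-1|\le e_N$. For $|h|\le1$, the self-normalized estimator satisfies $\mathbb E|\hat\pi(h)-\pi(h)|\le2e_N$. A resampled point is within total variation $e_N$ of $\pi$.*

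PROOF. Split $w=\pi/r$ into $\min(w,M)$, whose second moment is at most $M$, and $(w-M)_+$, whose mean is at most $u$. The sample mean $\overline{wh}$ therefore satisfies $\mathbb E|\overline{wh}-\pi(h)|\le e_N$. Now use $\hat\pi(h)-\pi(h)=\{\overline{wh}-\pi(h)\}-\hat\pi(h)(\bar w-1)$. (When all weights vanish, we weight uniformly.) □

2.3. *Sampling importance resampling.* Fix a Gaussian mixture $s$ and an integer $N_0\ge2$. Pool a point $x$ with $N_0-1$ independent draws from $s$, and resample one point with weights $f/s$. Let $A(x)$ be the probability that $x$ is selected. Sampling importance resampling (SIR) produces the density $N_0As$. We use its defensive version
$$\nu=\tfrac12(1+N_0A)\,s.\tag{2}$$
A *call* to $\nu$ is a draw from $\nu$, or a draw from the posterior of $X\sim\nu$ given $X+\mathcal N(0,V)=y$, for any chosen $y$ and $V\succ0$.

LEMMA 2.2. *We have $\frac14\min(\pi,N_0s)\le\nu\le N_0s$. Any call can be performed exactly, at a cost polynomial in $d$, $N_0$ and the number of components of $s$.*

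PROOF. With $w=\pi/s$, Jensen's inequality gives $A\ge w/(w+N_0-1)\ge\frac12\min(1,w/N_0)$. This proves the lower bound, and the upper bound is clear.

The posterior of $s$ is an explicit Gaussian mixture. Propose $x$ from it, and accept with probability $\{1+N_0A(x)\}/(1+N_0)$. One resampling experiment provides a coin of bias $A(x)$, and the expected number of proposals is at most $N_0+1$. □

## 3. Two obstacles.

In this section an algorithm has *budget* $M$ if it makes at most $M$ evaluations and returns a density $r$. It *succeeds* if $\mathfrak U_M(\pi,r)\le1/4$. We first show that knowing the mode is no substitute for a draw.

PROPOSITION 3.1. *For $d$ even, there is a family of targets, each with its mode at $0$ and within total variation $e^{-cd}$ of a centered $4$-regular Gaussian, with the following property. Any algorithm with budget $M$ and no initial draw succeeds with probability at most $3Me^{-cd}$ on one of them.*

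PROOF. Let $P$ be a uniformly random orthogonal projection of rank $d/2$. Put $A_P=\{x:|Px|^2\ge\frac34|x|^2\}$ and $f=\mathbb I_{A_P}\exp\{-\frac12x^\top(I+3P)^{-1}x\}$. By chi-square concentration, $A_P$ has mass at least $1-e^{-cd}$ under $\mathcal N(0,I+3P)$, while any fixed $x\neq0$ lies in $A_P$ with probability at most $e^{-cd}$.

Run the algorithm on $\mathbb I_{\{0\}}$. Its queries and its output $r$ are then independent of $P$. This run agrees with the run on $f$ except with probability $Me^{-cd}$. Success requires $r(A_P)\ge3/(4M)$, whereas $\mathbb E\,r(A_P)\le e^{-cd}$. □

Next, a one-sided bound $\pi\le Cg$ is much weaker than closeness to $g$.

PROPOSITION 3.2. *Let $R\ge20$ and $d\ge R^2$. There is a family of targets, each bounded by $2R$ times a $(1+R^2)$-regular Gaussian, with the following property. Any algorithm with budget $M$ and one draw from the target succeeds with probability at most $\frac12+6Me^{-R^2/72}$ on one of them.*

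PROOF. Let $\phi=\mathcal N(0,I)$ and let $u$ be uniform on the unit sphere. Put
$$H_u=\{x:u^\top x\ge R/2,\ |x|\le3\sqrt d\},\qquad f=\phi+\phi(\cdot-Ru)\,\mathbb I_{H_u}.$$
Then $1.9\le Z\le2$ and $\pi(H_u)\ge0.45$. With $g=\mathcal N(0,I+R^2uu^\top)$ we have $f/g\le(1+\sqrt e)\sqrt{1+R^2}$, so $\pi\le2Rg$.

A fixed point lies in $H_u$ with probability at most $e^{-R^2/72}$. With probability $1/Z\ge\frac12$ the draw comes from the term $\phi$ and is independent of $u$. On this event, compare with the run on $\phi$ as in the previous proof. Success requires $r(H_u)\ge1/(5M)$. □

## 4. Learning one component.

In this section $\nu$ is any density bounded by a multiple of a Gaussian mixture. We access it only through calls.

THEOREM 4.1. *Let $\ell\ge1$ and $\delta\le1/4$. There is a procedure $\mathrm{Learn}(\nu,\ell,\kappa,\delta)$, using $\mathrm{poly}(d,e^\ell,\log\kappa)\log(1/\delta)$ calls and operations, that returns an equally weighted mixture $r$ of at most $M=e^{c\ell}\log(1/\delta)$ Gaussians. For each $\kappa$-regular Gaussian $g$ with $\int\min(g,\nu)\ge e^{-\ell}$, the following hold with probability at least $1-\delta$:*

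(i) *some component $r'$ of $r$ satisfies $\mathrm{KL}(g,r')\le e^{c\ell}$;*

(ii) $\mathfrak U_M(g,r)\le2\,\mathfrak U_{e^\ell}(g,\nu)+e^{-\ell}$.

Fix such a Gaussian $g=\mathcal N(\mu,\Sigma)$. Let $\rho\propto\min(g,\nu)$, so that $\rho\le e^\ell\min(g,\nu)$. Put $L=2\cdot10^5\,\ell$. We estimate $\Sigma$ first and the mean afterwards.

4.1. *The criterion.* For a candidate covariance $F=BB^\top$, let $\Lambda=B^\top\Sigma^{-1}B$, with eigenvalues $e^{u_1},\dots,e^{u_d}$. We aim to reduce the log-determinant divergence [29]
$$S(\Sigma,F)=\log\det\frac{\Sigma+F}2-\frac12\log\det(\Sigma F)=\sum_j\log\cosh(u_j/2).$$
Let $G=(\Lambda-I)(\Lambda+I)^{-1}$. If $H$ is symmetric and $\tau\|H\|\le\frac12$, then
$$S\big(\Sigma,B(I-\tau H)B^\top\big)\le S(\Sigma,F)-\frac\tau2\langle G,H\rangle+\frac{\tau^2}2\|H\|^2.\tag{3}$$
This follows from the concavity of $\log\det$ and from $-\log(1-x)\le x+x^2$ for $|x|\le\frac12$.

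The matrix $G$ is unknown, so we probe $\nu$ at a random scale $t=e^v$. Given a point $x$, draw $\xi\sim\mathcal N(0,I)$ and set $Y=x+t^{-1/2}B\xi$. Draw $X'$ from the posterior of $\nu$ given $Y$, with noise covariance $F/t$, and set $\xi'=t^{1/2}B^{-1}(Y-X')$.

Let $\mathcal K$ be the set of symmetric matrices of norm at most $\sqrt d$. The *probe* $\Phi(x)$ is the projection onto $\mathcal K$ of the average of $b=\lceil3d^2e^\ell L\rceil$ independent copies of $\xi'\xi^\top$. It estimates
$$\varphi=\Lambda(\Lambda+tI)^{-1}\in\mathcal K .$$

LEMMA 4.2. *For any fixed $B$, and for $v$ uniform on $[-L,L]$,*
$$\mathbb E\int\|\Phi(x)-\varphi\|^2\rho(dx)\le5\ell/L .$$

PROOF. Change coordinates so that $B=I$, and write $m_t^p$ for the posterior mean under a prior $p$. Apply Theorem A.1 to $(\rho,\nu)$ and to $(\rho,g)$. For $x\sim\rho$ this gives
$$\int_0^\infty\mathbb E|m^\nu_t(Y)-m^g_t(Y)|^2dt\le4\,\mathrm{KL}(\rho,\nu)+4\,\mathrm{KL}(\rho,g)\le8\ell.\tag{4}$$
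Since $Y-m_t^g(Y)=\varphi\,(Y-\mu)$, we have for every $x$
$$\mathbb E[\xi'\xi^\top\mid x]-\varphi=\sqrt t\;\mathbb E_\xi\big[\{m^g_t(Y)-m_t^\nu(Y)\}\,\xi^\top\big].$$
By Bessel's inequality, the squared norm of this matrix is at most $t\,\mathbb E_\xi|m_t^\nu(Y)-m_t^g(Y)|^2$. As $t\,dv=dt$, the squared bias averages to at most $4\ell/L$.

If $x\sim\nu$, both $\xi$ and $\xi'$ are standard normal, so $\mathbb E\|\xi'\xi^\top\|^2\le3d^2$. Under $\rho$, the variance term is thus at most $3d^2e^\ell/b\le1/L$. Projection onto $\mathcal K$ can only reduce the error. □

An estimate $z\in\mathcal K$ of $\varphi$ is turned into a search direction as follows. Put $\hat D=z-(1+t)^{-1}I$ and
$$H(z,v)=4\hat D\quad\text{if }|v|\le1,\qquad H(z,v)=\operatorname{sign}(v)\,\hat D^2\quad\text{if }|v|>1 .$$
Note that $\|H(z,v)\|\le8d$.

LEMMA 4.3. *There is a function $\psi$, depending only on $\Lambda$, such that*
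$$\langle G,H(z,v)\rangle\ge\psi(v)-8\|z-\varphi\|^2\qquad\text{and}\qquad\int_{-L}^L\psi(v)\,dv\ge\frac{\min\{S(\Sigma,F),L\}}{150}.$$

PROOF. Write $\hat D=D+E$, with $D=\varphi-(1+t)^{-1}I$ and $E=z-\varphi$. To an eigenvalue $\lambda=e^u$ of $\Lambda$ correspond the following eigenvalues of $G$ and $D$:
$$\mathsf g=\tanh(u/2),\qquad \mathsf m=\frac\lambda{\lambda+t}-\frac1{1+t}=\frac{t(\lambda-1)}{(\lambda+t)(1+t)}.$$
For $|v|\le1$ we have $\mathsf{gm}\ge\mathsf g^2/4$. Hence
$$\langle G,H\rangle\ge\|G\|^2-4\|G\|\|E\|\ge\tfrac12\|G\|^2-8\|E\|^2,$$
and we take $\psi=\frac12\|G\|^2$.

For $|v|>1$, expand $(D+E)^2$. Using $|\mathsf g|\le1$ and $2\|GD\|\|E\|\le\frac12\sum|\mathsf g|\mathsf m^2+2\|E\|^2$, we obtain
$$\langle G,H\rangle\ge\sum\big\{\operatorname{sign}(v)\,\mathsf g-\tfrac12|\mathsf g|\big\}\mathsf m^2-3\|E\|^2,$$
and we take $\psi$ to be the sum.

We bound the contribution of one eigenvalue to $\int\psi$. By the symmetry $(u,v)\mapsto(-u,-v)$, we may assume $u\ge0$.

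- The range $|v|\le1$ contributes $\mathsf g^2$.
- For $v<-1$ we have $\mathsf m\le2\mathsf g e^v$, so this range contributes at least $-3e^{-2}\mathsf g^2\ge-\mathsf g^2/2$.
- For $v>1$ the integrand is nonnegative, and $\mathsf m\ge1/5$ when $v\le u$.

The total is at least $\frac12\mathsf g^2+\frac1{50}\mathsf g\,\{\min(u,L)-1\}_+$. This is at least $\frac1{150}\min\{\log\cosh(u/2),L\}$, by the first term if $u\le2$ and by the second if $u>2$. Summing over eigenvalues concludes the proof. □

4.2. *A stochastic descent.* Probes are informative at points drawn from $\rho$, but we can only draw from $\nu$. Guessing a fresh point of $\rho$ at each of $n$ steps would succeed with probability $e^{-n\ell}$. We instead apply small random linear tilts to $\nu$, in the manner of [11], and damp them with the logistic weights used in boosting [18]. The whole run will then succeed with probability $e^{-O(\ell)}$. Put
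$$n=\lceil64d^3L^2\log\kappa\rceil,\qquad\tau=\frac1{64d^2L},\qquad\gamma=\sqrt{L/n},\qquad N=\lceil n^2e^{2\ell}\rceil .$$
A *particle* is a point $x\sim\nu$ together with its own independent random numbers for $n$ probes. Let $\bar\nu$ be its law, and let $\bar\rho\le e^\ell\bar\nu$ be the corresponding law when $x\sim\rho$.

COVARIANCE ALGORITHM. Start from $F_0=I$ and $w_0\equiv e^{-\ell}$. At time $i=1,\dots,n$, with $B$ the Cholesky factor of $F_{i-1}$,

(a) draw $v_i$ uniformly on $[-L,L]$, and let $\Phi_i$ be the probe for $(B,v_i)$, viewed as a function of the particle;

(b) draw $N$ fresh particles, and let $z_i$ be the average of $\Phi_i$ over them, with weights proportional to $w_{i-1}/(1+w_{i-1})$;

(c) set $F_i=B\{I-\tau H(z_i,v_i)\}B^\top$;

(d) draw a $d\times d$ matrix $\zeta_i$ of independent fair signs, and define the function $w_i=w_{i-1}\{1+\gamma\langle\Phi_i-z_i,\zeta_i\rangle\}$.

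Return $F$ chosen uniformly among $F_0,\dots,F_{n-1}$.

Evaluating $w_{i-1}$ on a fresh particle takes $i-1$ probes, so the cost is polynomial. For $z,z'\in\mathcal K$ we have $\gamma|\langle z-z',\zeta_i\rangle|\le2\gamma d^{3/2}\le\frac12$, so the weights stay positive.

PROPOSITION 4.4. *The output satisfies $S(\Sigma,F)<L$ with probability at least $e^{-28\ell}$.*

PROOF. Let $\varphi_i$ and $G_i$ be the matrices $\varphi$ and $G$ at time $i$. Put
$$\alpha_i=\gamma\langle\varphi_i-z_i,\zeta_i\rangle,\qquad\beta_i=\gamma\langle\Phi_i-z_i,\zeta_i\rangle .$$
Let $\mathbb P$ be the law of the run. Define a second law $\mathbb Q$ by giving each $\zeta_i$, conditionally on the past, the density $1+\alpha_i$ with respect to fair signs. All other draws keep their conditional laws. We show that $\mathbb Q$ is close to $\mathbb P$ in Kullback divergence, and that the algorithm works under $\mathbb Q$.

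*The weights cannot grow much.* Let $V_i=\int\log(1+w_i)\,d\bar\nu$. By concavity,
$$V_i\le V_{i-1}+\gamma\langle R_i,\zeta_i\rangle,\qquad R_i=\int\frac{w_{i-1}}{1+w_{i-1}}(\Phi_i-z_i)\,d\bar\nu .$$
The empirical version of $R_i$ over the fresh particles vanishes, by the definition of $z_i$. Since $w/(1+w)\le1$ and $\Phi_i,z_i\in\mathcal K$, it follows that $\mathbb E_{\mathbb Q}\|R_i\|\le2\sqrt{d/N}$. As $\|\zeta_i\|=d$, we get $\mathbb E_{\mathbb Q}V_n\le e^{-\ell}+n/\sqrt N\le2e^{-\ell}$. On the other hand, $V_n\ge e^{-\ell}\int\log w_n\,d\bar\rho$. Therefore
$$\sum_{i=1}^n\mathbb E_{\mathbb Q}\int\log(1+\beta_i)\,d\bar\rho\le2+\ell.\tag{5}$$

*Estimation errors make them grow.* Let $\mathbb E_\zeta$ denote the average over fair signs $\zeta_i$, and put $k_i=\mathbb E_\zeta[(1+\alpha_i)\log(1+\alpha_i)]$. Then $\mathrm{KL}(\mathbb Q,\mathbb P)=\sum_i\mathbb E_{\mathbb Q}k_i$. Because $|\alpha_i|\le\frac12$,
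$$k_i\ge\tfrac13\,\mathbb E_\zeta\alpha_i^2=\tfrac13\gamma^2\|\varphi_i-z_i\|^2 .$$
Bounding a Kullback divergence by the chi-square divergence gives
$$k_i-\mathbb E_\zeta[(1+\alpha_i)\log(1+\beta_i)]\le\mathbb E_\zeta\frac{(\alpha_i-\beta_i)^2}{1+\beta_i}\le2\gamma^2\|\Phi_i-\varphi_i\|^2 .$$
Integrate this over $\bar\rho$ and sum over $i$. The particle is an integration variable, independent of the run, so Lemma 4.2 applies conditionally on the past. With (5) and $n\gamma^2=L$, we obtain
$$\mathrm{KL}(\mathbb Q,\mathbb P)\le2+\ell+10\ell\le13\ell,\qquad\frac1n\sum_{i=1}^n\mathbb E_{\mathbb Q}\|z_i-\varphi_i\|^2\le\frac{39\ell}L.\tag{6}$$

*The descent works under $\mathbb Q$.* Sum (3) over $i$, using $S\ge0$ and $S(\Sigma,I)\le\frac d2\log\kappa$. This yields
$$\frac1n\sum_{i=1}^n\langle G_i,H(z_i,v_i)\rangle\le\frac{d\log\kappa}{\tau n}+64\tau d^2\le\frac2L .$$
Under $\mathbb Q$, each $v_i$ is still uniform given the past. Lemma 4.3 and (6) then give
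$$\frac{\mathbb E_{\mathbb Q}\min\{S(\Sigma,F),L\}}{300L}\le\frac{2+312\ell}L .$$
Hence $\mathbb E_{\mathbb Q}\min\{S(\Sigma,F),L\}\le L/2$, and the event $\mathcal E=\{S(\Sigma,F)<L\}$ has $\mathbb Q(\mathcal E)\ge\frac12$. The entropy inequality $\mathbb Q(\mathcal E)\log\{1/\mathbb P(\mathcal E)\}\le\mathrm{KL}(\mathbb Q,\mathbb P)+\log2$ completes the proof. □

4.3. *The means.* Given $F$ and a number $\Theta\ge1$, a *candidate mean* is generated as follows. Draw $X\sim\nu$ and $t$ uniform on $[1,2]$, and then $Y\sim\mathcal N(X,F/t)$. Let $\bar X'$ be the average of $\lceil d\Theta\rceil$ draws from the posterior of $\nu$ given $Y$. Set
$$\hat\mu=Y+(1+t)(\bar X'-Y).$$
For the rest of this section we use coordinates in which $F=I$.

LEMMA 4.5. *Let $g'=\mathcal N(\mu',\Sigma')$, and suppose that some density $\rho'$ satisfies $\rho'\le\Theta\nu$ and $\rho'\le\beta g'$. With probability at least $1/(2\Theta)$,*
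$$|\hat\mu-\mu'|^2\le c\big\{\log(2\Theta\beta)+\beta(1+\|\Sigma'\|_{\rm op})\,S(\Sigma',I)\big\}.$$

PROOF. By Markov's inequality and $\nu\ge\rho'/\Theta$, it suffices to prove the bound in expectation for $X\sim\rho'$. With $\Lambda'=\Sigma'^{-1}$,
$$\hat\mu-\mu'=t(I-\Lambda')(\Lambda'+tI)^{-1}(Y-\mu')+(1+t)\{m^\nu_t(Y)-m_t^{g'}(Y)\}+(1+t)\{\bar X'-m^\nu_t(Y)\}.$$
The eigenvalues of the first matrix are at most $2|\tanh(u_j/2)|$ in modulus, where the $e^{u_j}$ are those of $\Lambda'$. Also $\tanh^2x\le2\log\cosh x$. Since $\rho'\le\beta g'$, the first term has mean square at most $8\beta(1+\|\Sigma'\|_{\rm op})S(\Sigma',I)$.

The second term has mean square at most $36\log(\Theta\beta)$, as in (4). Under $\nu$ the posterior covariance has expected trace at most $d/t$. So the third term has mean square at most $9$. □

PROOF OF THEOREM 4.1. Let $\eta=e^{-\ell}/4$ and $\Theta=e^{c_1\ell}$, with $c_1$ a large absolute constant. A *trial* runs the covariance algorithm, draws $N'=\lceil2\Theta\log(1/\eta)\rceil$ candidate means, and returns the Gaussians $\mathcal N(\hat\mu,F)$. The procedure averages all Gaussians from $\lceil4e^{28\ell}\log(1/\delta)\rceil$ independent trials.

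By Proposition 4.4, it suffices to show that a trial with $S(\Sigma,F)<L$ achieves (i) and (ii) with probability at least $1/4$. Choose coordinates in which $F=I$, $\mu=0$ and $\Sigma=\operatorname{diag}(\sigma_j)$. Then $\sum_j(\sigma_j-1)^2/\sigma_j\le4e^{2L}$, and in particular $\|\Sigma\|_{\rm op}\le e^{c\ell}$.

For (i), apply Lemma 4.5 to $g$ and $\rho$. Except with probability $\eta$, some candidate has $|\hat\mu|^2\le e^{c\ell}$. For this candidate, $\mathrm{KL}(g,\mathcal N(\hat\mu,I))\le2e^{2L}+|\hat\mu|^2/2\le e^{c\ell}$.

For (ii), we cut $g$ into pieces that are not much wider than $F$. Let $\mathcal W=\{j:\sigma_j>3/2\}$. The bound on $S$ gives $|\mathcal W|+\sum_{j\in\mathcal W}\log\sigma_j\le c\ell$. Let $\Sigma'$ be $\Sigma$ with the entries in $\mathcal W$ replaced by $1$. Draw $W\sim\mathcal N(0,\Sigma-\Sigma')$ and put $g_W=\mathcal N(W,\Sigma')$, so that $g=\mathbb E\,g_W$. We have
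$$\sup_x\frac{g_W(x)}{g(x)}=\prod_{j\in\mathcal W}\sqrt{\sigma_j}\,\exp\frac{W_j^2}{2(\sigma_j-1)} .$$
By a chi-square tail bound, this is at most $e^{c\ell}$ except with probability $\eta$.

Let $\chi=\min(1,e^\ell\nu/g)$ and $u=\mathfrak U_{e^\ell}(g,\nu)$. Then $u=\mathbb E\int(1-\chi)g_W$, so $\int\chi g_W\ge\frac12$ except with probability $2u$. Call $W$ *good* if both of these bounds hold.

For good $W$, the density $\rho'\propto\chi g_W$ satisfies $\rho'\le2g_W$ and, if $c_1$ is large enough, $\rho'\le\Theta\nu$. Moreover $S(\Sigma',I)<L$. By Lemma 4.5, except with probability $\eta$, some candidate satisfies $|\hat\mu-W|^2\le c\ell$. We then say that $W$ is *served*. In this case
$$\int\frac{g_W^2}{\mathcal N(\hat\mu,I)}=\prod_j\{\sigma_j'(2-\sigma'_j)\}^{-1/2}\exp\frac{(\hat\mu_j-W_j)^2}{2-\sigma_j'}\le e^{c\ell},$$
because $-\log\{\sigma(2-\sigma)\}\le c\log\cosh(\frac12\log\sigma)$ on $(0,3/2]$. Hence $\mathfrak U_{M_0}(g_W,\mathcal N(\hat\mu,I))\le\eta$ for some $M_0=e^{c\ell}$.

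By Fubini's theorem and Markov's inequality, with probability at least $\frac12$ the good but unserved values of $W$ have measure at most $2\eta$. By convexity, the mixture $r_1$ of this trial then satisfies
$$\mathfrak U_{N'M_0}(g,r_1)\le(2u+\eta)+2\eta+\eta=2u+e^{-\ell}.$$
Both conclusions thus hold with probability at least $\frac12-\eta\ge\frac14$. □

## 5. The reverse-localization PMC algorithm.

5.1. *The algorithm.* Given a tolerance $\theta\le1/4$ and a large absolute constant $c_2$, set
$$h=\frac{\theta^5}{c_2\,d^2\log(d\kappa/\theta)},\qquad p_k=\frac{(1+h)^k}\kappa .$$
Let $T$ be the first $k$ such that $p_k-p_0\ge d\kappa/\theta^3$. Given a starting point $X_0$, draw independent observations $Y_k\sim\mathcal N(X_0,I/(p_k-p_{k-1}))$ for $1\le k\le T$. Put
$$\mathcal L_k(x)=\exp\Big\{-\frac12\sum_{i\le k}(p_i-p_{i-1})|x-Y_i|^2\Big\}.$$
For a density $\lambda$, write $\lambda_k\propto\lambda\mathcal L_k$. Thus $\pi_0=\pi$, and $\pi_k$ can be evaluated up to a constant.

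If $g$ is $\kappa$-regular, then every $g_k$ is a $\kappa'$-regular Gaussian, with $\kappa'=\kappa+p_T$. Both $T$ and $\log\kappa'$ are polynomial in $d$, $\log\kappa$ and $1/\theta$.

For a mixture $r$ of $m$ Gaussians, let $r^+$ be the law of
$$(2X_1+2X_2-X_3)/3,\qquad X_1,X_2,X_3\ \text{independent with law }r .$$
This is an explicit mixture of $m^3$ Gaussians, and a single Gaussian is left unchanged. Affine combinations of particles are familiar from ensemble samplers [21].

REVERSE-LOCALIZATION PMC ALGORITHM. The parameters are $\theta$, $\ell$, $N_0$ and $J$. At time $0$, generate $Y_1,\dots,Y_T$ and let $r$ be the Gaussian density proportional to $\mathcal L_T$.

At time $j=1,\dots,T+J$, with $k=\max(T-j,0)$,

(a) form $r^+$;

(b) let $\nu$ be the SIR density (2) with target $\pi_k$, proposal $r^+$ and size $N_0$;

(c) replace $r$ by $\mathrm{Learn}(\nu,\ell,\kappa',\delta_j)$.

Here $\delta_j=\theta/(T+J)$, except at the last iteration, where $\delta_j=\theta$. Return $r$.

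As in [16], the weights in step (b) have the whole mixture in the denominator. The $\delta_j$ sum to at most $2\theta$. The number of components, and the bound $M$ of Theorem 4.1, never exceed
$$\bar M=e^{c\ell}\log\{(T+J)/\theta\}.$$
At the last iteration they are at most $e^{c\ell}\log(1/\theta)$, which does not depend on $d$. Whatever $f$ and $X_0$ are, the cost is polynomial in $d$, $\log\kappa$, $1/\theta$, $e^\ell$, $N_0$ and $J$.

5.2. *Two stability properties.* The first says that consecutive posteriors are close. It is proved in Appendix B.

LEMMA 5.1. *Let $g$ be $\kappa$-regular and $X_0\sim g$. With probability at least $1-\theta$, the initial proposal is within total variation $\theta$ of $g_T$, and $\mathfrak U_1(g_k,g_{k-1})\le\theta$ for all $1\le k\le T$.*

The second says that step (a) extends coverage into regions where the target has not yet been seen.

LEMMA 5.2. *Let $u_0=10^{-6}$. If $g$ is Gaussian and $\mathfrak U_M(g,r)=u\le u_0$, then $\mathfrak U_{2M^3}(g,r^+)\le u/8$.*

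PROOF. Let $\chi=\min(1,Mr/g)$, so that $\int(1-\chi)g=u$. Let $X_1,X_2,X_3$ be independent with law $g$. Then $X=(2X_1+2X_2-X_3)/3$ also has law $g$. Since $\chi g\le Mr$,
$$M^3r^+(x)\ge g(x)\,\mathbb E[\chi(X_1)\chi(X_2)\chi(X_3)\mid X=x]\ge g(x)\{1-\Psi(x)\},$$
where $\Psi(x)=\sum_i\mathbb E[1-\chi(X_i)\mid X=x]$.

After standardization, $X_i$ has correlation $2/3$ or $-1/3$ with $X$. Theorem A.2 gives
$$\|\Psi\|_{L^4(g)}\le3\|1-\chi\|_{L^{7/3}(g)}\le3u^{3/7}.$$
Hence $\mathfrak U_{2M^3}(g,r^+)\le g(\Psi>\frac12)\le6^4u^{12/7}\le u/8$. □

We also use a standard martingale fact. Let $X_0\sim\rho$, and let $\lambda$ be a finite measure. Then $\lambda(\mathcal L_k)/\rho(\mathcal L_k)$ is a likelihood ratio for $(Y_1,\dots,Y_k)$, hence a nonnegative martingale with mean $\lambda(\mathbb R^d)$. The maximal inequality gives
$$\mathbb P\Big[\max_{0\le k\le T}\frac{\lambda(\mathcal L_k)}{\rho(\mathcal L_k)}>x\Big]\le\frac{\lambda(\mathbb R^d)}x.\tag{7}$$

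5.3. *Polynomial cost.* We begin with one component. It need only fit under the target, up to a small part of its mass. The rest of the target is arbitrary.

THEOREM 5.1. *Let $a\in(0,1]$ and $\eta,\delta\in(0,\frac12]$. The parameters can be chosen from $(d,\kappa,a,\eta,\delta)$ so that the cost is $\mathrm{poly}(d,\log\kappa,1/(a\eta\delta))$ and the following holds. Let $g$ be $\kappa$-regular, let $e_g=\mathfrak U_{1/a}(g,\pi)$ and let $X_0\sim g$. With probability at least $1-\delta-c\,e_g$, the output has at most $M=(a\eta\delta)^{-c}$ components and satisfies*
$$\mathfrak U_M(g,r)\le3e_g+\eta .$$

PROOF. Take
$$\theta=\tfrac14\min(\delta,u_0),\quad A=\frac1{a\theta},\quad\ell=\log\frac{8A}\eta,\quad J=\lceil\log_4(2/\eta)\rceil,\quad N_0=\lceil2\bar M^3\rceil .$$
Apply (7) with $\rho=g$, first to $\lambda=\pi$ and then to $\lambda=(g-\pi/a)_+$. Except with probability $\theta+8e_g/u_0$, the first ratio stays below $1/\theta$ and the second below $u_0/8$.

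Multiply $g\le\pi/a+(g-\pi/a)_+$ by $\mathcal L_k/g(\mathcal L_k)$. This gives
$$\mathfrak U_A(g_k,\pi_k)\le u_0/8\qquad(0\le k\le T).$$
We also assume the conclusion of Lemma 5.1. Finally, we assume that each call to Learn succeeds for the current $g_k$ whenever the overlap condition of Theorem 4.1 holds. The total probability excluded is at most $4\theta+8e_g/u_0$.

Consider an iteration that starts with $u=\mathfrak U_{\bar M}(g_k,r)\le u_0$, and put $e'=\mathfrak U_A(g_k,\pi_k)$. Lemma 5.2 gives $\mathfrak U_{N_0}(g_k,r^+)\le u/8$. By Lemma 2.2,
$$\min(g_k,A\pi_k,N_0r^+)\le4A\nu,$$
so that $\mathfrak U_{4A}(g_k,\nu)\le e'+u/8\le\frac12$. In particular, $\int\min(g_k,\nu)\ge1/(8A)\ge e^{-\ell}$. By Theorem 4.1(ii), the new proposal leaves uncovered a mass at most
$$2e'+u/4+e^{-\ell}.\tag{8}$$
This is at most $3u_0/4$. Passing from $g_k$ to $g_{k-1}$ adds at most $\theta\le u_0/4$. Since the initial proposal is within $\theta$ of $g_T$, induction shows that $u\le u_0$ at the start of every iteration.

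During the last $J$ iterations, $k=0$ and $e'\le e_g$. Iterating (8), the final uncovered mass is at most $\frac43(2e_g+e^{-\ell})+4^{-J}\le3e_g+\eta$. □

We now state the main result. For $C\ge1$, define
$$\Delta_C(\pi,q)=\mathfrak U_C(\pi,q)+C\,\mathfrak U_C(q,\pi).$$
Thus $\Delta_1$ is twice the total variation distance, and $\Delta_C=0$ whenever $q/C\le\pi\le Cq$.

THEOREM 5.2. *Let $C\ge1$, $K\ge1$ and $\varepsilon,\delta\in(0,\frac14]$. There is an algorithm that receives $\lceil6C^2K\varepsilon^{-1}\log(K/\delta)\rceil$ independent draws from $\pi$, has cost*
$$\mathrm{poly}(d,K,C,1/\varepsilon,\log\kappa,\log(1/\delta)),$$
*and returns a mixture $r$ of at most $M=(CK/\varepsilon)^c\log(1/\delta)$ Gaussians. For every target $\pi$ and every mixture $q$ of $K$ $\kappa$-regular Gaussians, with probability at least $1-\delta$,*
$$\mathfrak U_M(\pi,r)\le c\,\Delta_C(\pi,q)+\varepsilon .$$

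By Lemma 2.1, a further $M/\varepsilon^2$ evaluations then estimate $Z$, estimate any expectation of a function bounded by $1$, or produce a draw. The error is $O(\Delta_C+\varepsilon)$ in each case.

PROOF OF THEOREM 5.2. Put $a=\varepsilon/(3C^2K)$ and $\eta=\varepsilon/(3C)$. From each of the $m$ draws, run the algorithm of Theorem 5.1 with parameters $(a,\eta,\frac14)$, and let $M'$ be the bound in that theorem. Return the average $r$ of the $m$ outputs.

Write $q=\sum_j\omega_jq^{(j)}$, with all $\omega_j>0$, and put $e_j=\mathfrak U_{C/\omega_j}(q^{(j)},\pi)$. Since $x\mapsto(x-C\pi)_+$ is superadditive on $[0,\infty)$,
$$\sum_j\omega_je_j\le\mathfrak U_C(q,\pi).$$
Call $j$ *visible* if $\omega_j\ge Ca$ and $e_j\le e_*$, where $e_*$ is a small absolute constant. For such $j$ we have $\mathfrak U_{1/a}(q^{(j)},\pi)\le e_j$. Also $\pi\ge a\min(q^{(j)},\pi/a)$, and this minimum misses at most $e_j$ of the mass of $q^{(j)}$.

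By Theorem 5.1, a run started from $\pi$ therefore achieves $\mathfrak U_{M'}(q^{(j)},\cdot)\le3e_j+\eta$ with probability at least
$$a\{\tfrac34-(c+1)e_j\}\ge a/2 .$$
Since $m\ge(2/a)\log(K/\delta)$, with probability at least $1-\delta$ every visible component has such a run.

The other components have total weight at most $KCa+\mathfrak U_C(q,\pi)/e_*$. By convexity,
$$\mathfrak U_{mM'}(q,r)\le(3+1/e_*)\,\mathfrak U_C(q,\pi)+\frac{2\varepsilon}{3C}.$$
The first inequality in (1) concludes the proof, with $M=CmM'$. □

5.4. *Targets that merely admit a good proposal.* Bounded importance weights only give an upper bound on $\pi$. With a larger SIR size, the same algorithm remains polynomial in the dimension under this hypothesis alone.

THEOREM 5.3. (i) *Let $a\in(0,1]$ and $\eta,\delta\in(0,\frac12]$, and put $M=\exp\{(a\eta\delta)^{-c}\}$. The parameters can be chosen so that the cost is $M\cdot\mathrm{poly}(d,\log\kappa)$ and the following holds. If $g$ is $\kappa$-regular and $X_0$ has a density $\rho\le\min(\pi,g)/a$, then $\mathfrak U_M(g,r)\le\eta$ with probability at least $1-\delta$.*

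(ii) *Let $C,K,\varepsilon,\delta$ be as in Theorem 5.2, and put $M=\exp\{(CK/\varepsilon)^c\}\log(1/\delta)$. From $\lceil4K\varepsilon^{-1}\log(K/\delta)\rceil$ independent draws from $\pi$, at cost $M\cdot\mathrm{poly}(d,\log\kappa)$, one can compute a Gaussian mixture $r$ with the following property. For every mixture $q$ of $K$ $\kappa$-regular Gaussians, with probability at least $1-\delta$,*
$$\mathfrak U_M(\pi,r)\le\mathfrak U_C(\pi,q)+\varepsilon .$$

When $\pi\le Cg$, part (i) applies to a single draw from $\pi$, with $a=1/C$. Proposition 3.2 shows that its exponential dependence on a power of $C$ cannot be avoided.

PROOF. (i) Take $A=4/(a\delta)$, $\theta=\min\{\eta,1/(4A)\}$, $\ell=\log(8A)$ and $J=0$. Let $\Gamma=e^{c\ell}$ be the bound in Theorem 4.1(i), and take $N_0=\lceil\bar M^3\exp\{(\Gamma+1)/\theta\}\rceil$.

By (7), except with probability $\delta/2$, we have $\rho_k\le A\min(\pi_k,g_k)$ for all $k$. Since $\rho\le g/a$, the conclusion of Lemma 5.1 fails with probability at most $\theta/a$. The calls to Learn fail with total probability at most $2\theta$. These three probabilities sum to at most $\delta$.

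We claim that $\mathfrak U_{N_0}(g_{k+1},r^+)\le\theta$ at the start of the iteration with index $k$. This holds for $k=T-1$, where $r^+=r$. Suppose that it holds at index $k$. Then $\mathfrak U_{N_0}(g_k,r^+)\le2\theta\le1/(2A)$, so the function $\min(\rho_k,AN_0r^+)$ has mass at least $\frac12$. By Lemma 2.2, this function is at most $4A\min(g_k,\nu)$. Hence $\int\min(g_k,\nu)\ge e^{-\ell}$.

By Theorem 4.1(i), the new $r$ has a component $r'$ with $\mathrm{KL}(g_k,r')\le\Gamma$. The new $r^+$ contains $r'$ with weight at least $\bar M^{-3}$, so the second inequality in (1) gives the claim at the next index. At $k=0$, the same inequality applied to $r'$ gives the result.

(ii) Split $\min(\pi,Cq)$ into the parts $\pi^{(j)}=\min(\pi,Cq)\,\omega_jq^{(j)}/q$. Parts of mass less than $\varepsilon/(2K)$ have total mass at most $\varepsilon/2$. Any other part, once normalized, is at most $\min(\pi,q^{(j)})/a$, with $a=\varepsilon/(2CK)$.

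Run (i) from each draw, with parameters $(a,\varepsilon/(2C),\frac12)$, and average the outputs. Each run succeeds for a given such $j$ with probability at least $\varepsilon/(4K)$. So with probability at least $1-\delta$, all of them have a successful run. Since $\pi^{(j)}\le C\omega_jq^{(j)}$, their total uncovered mass is then at most $\varepsilon/2$. □

## 6. Illustrations.

EXAMPLE 1. Suppose that a posterior $\pi$ is within total variation $\Delta$ of an unknown $\kappa$-regular Gaussian, as in a Bernstein–von Mises theorem. Let $X_0$ be a warm start, with density at most $\beta\pi$. Theorem 5.1 with $a=1$ gives $\mathfrak U_M(\pi,r)\le4\Delta+\eta$, except with probability $\beta(\delta+c\Delta)$. So approximate normality in total variation is by itself enough for polynomial-time inference from a warm start. The uniform control of the log-density used in [6, 30] is not needed.

EXAMPLE 2. Remove the slabs $\{|x_i|<\Delta/d\}$, $1\le i\le d$, from $\mathcal N(0,I)$, and apply an unknown invertible affine map. The result is within total variation $\Delta$ of a Gaussian, so Example 1 applies to a single draw. However, its support has $2^d$ connected components of equal mass. Any dynamics that moves continuously within the support, started from $m$ draws, reaches a mass of at most $m2^{-d}$.

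EXAMPLE 3. When data are simulated from a Bayesian model, the parameter that generated them is an exact posterior draw [22]. For every simulated dataset whose posterior is close to a $\kappa$-regular Gaussian, Example 1 and Lemma 2.1 estimate the marginal likelihood in polynomial time. This holds even if locating the posterior from the data alone is hard.

## 7. Conclusion and perspectives.

Given a few initial draws, the weights, means and covariances of a Gaussian mixture proposal can be adapted in polynomial time, with no regularity of the target. The final estimator is an ordinary importance sampler, so it keeps the finite-sample validity that motivated PMC.

These are complexity results, and the algorithm is not practical as it stands: the exponents, and the constant multiplying $\Delta_C$, are very large. The proposal obtained has polynomially bounded weights, and we do not claim that it minimizes the Kullback divergence. We also do not know whether Theorem 5.3(ii) can be made polynomial in $C$ and $K$, since Proposition 3.2 concerns a single draw. Finally, both Section 4 and Lemma 5.2 use Gaussian identities. An extension to general log-concave components would need new ideas.

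## APPENDIX A: TWO RESULTS ON GAUSSIAN NOISE

The first result is one half of Verdú's identity for mismatched estimation [31].

THEOREM A.1. *Let $\rho$ and $p$ be densities bounded by multiples of Gaussian mixtures. Let $X\sim\rho$ and $Y_t=X+t^{-1/2}\xi$, with $\xi\sim\mathcal N(0,I)$ independent of $X$. Let $m_t^p$ be the posterior mean under the prior $p$. Then*
$$\int_0^\infty\mathbb E|m_t^\rho(Y_t)-m_t^p(Y_t)|^2dt\le2\,\mathrm{KL}(\rho,p).$$

Indeed, let $\mathsf B$ be a Brownian motion. Under the prior $p$, the process $tX+\mathsf B_t$ has drift $m^p_t$ in its own filtration. By Girsanov's theorem, the integral up to any finite time is twice the Kullback divergence between the two path laws. Data processing bounds this divergence by $\mathrm{KL}(\rho,p)$.

The second result is Nelson's hypercontractive inequality [27].

THEOREM A.2. *Let $X$ and $X'$ be jointly Gaussian, each standard normal in $\mathbb R^d$, with cross-covariance $\varrho I$. If $1<p\le p'$ and $\varrho^2\le(p-1)/(p'-1)$, then $\|\mathbb E[h(X')\mid X]\|_{p'}\le\|h(X')\|_p$ for every measurable $h$.*

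## APPENDIX B: PROOF OF LEMMA 5.1

Let $g=\mathcal N(\mu,\Sigma)$ and $\Lambda=\Sigma^{-1}$. The covariance of $g_k$ is $C_k=\{\Lambda+(p_k-p_0)I\}^{-1}\preceq I/p_k$. The eigenvalues of $C_kC_{k-1}^{-1}$ are therefore of the form $1/(1+x)$, with $0\le x\le h$. The difference between the means of $g_k$ and $g_{k-1}$ has law $\mathcal N(0,C_{k-1}-C_k)$.

Since $\log(1+x)-x/(1+x)\le x^2/2$, the divergence $\mathrm{KL}(g_k,g_{k-1})$ is stochastically dominated by $dh^2/4+h\chi_d^2/2$. Its second moment is thus at most $2d^2h^2$. By the inequalities of Pinsker and Markov, the probability that some step exceeds $\theta$ in total variation is at most $Td^2h^2/(2\theta^4)$. As $T\le ch^{-1}\log(d\kappa/\theta)$, this is at most $\theta/2$ when $c_2$ is large enough.

The initial proposal is $r=\mathcal N(\bar Y,I/t)$, where $t=p_T-p_0$ and $\bar Y\sim\mathcal N(\mu,\Sigma+I/t)$. The mean of $g_T$ differs from $\bar Y$ by $(\Lambda+tI)^{-1}\Lambda(\mu-\bar Y)$, which has covariance $t^{-1}\Lambda(\Lambda+tI)^{-1}$. Hence
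$$\mathbb E\,\mathrm{KL}(g_T,r)\le\frac{d\kappa^2}{4t^2}+\frac{d\kappa}{2t}\le\frac{d\kappa}t\le\theta^3 .$$
The total variation distance therefore exceeds $\theta$ with probability at most $\theta/2$. □
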